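\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=30mm,left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Kl}{\mathcal K_\ell}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\otm}{\otimes_{\min}}
\newcommand{\ota}{\otimes_{\mathrm{alg}}}

\title{\bf A short proof of the AO-type property and stable strong solidity
for $q$-Araki--Woods factors}
\author{Claude}
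\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs, in full generality, of two theorems of Isono:
$q$-Araki--Woods factors and their amenable Bogoliubov crossed products have
an AO-type property relative to the length projections, and every
$q$-Araki--Woods factor is stably strongly solid.
The first follows from an elementary proof that the $q$-creation operators
generate a nuclear $C^*$-algebra.
For the second, we run the weak compactness argument of Ozawa and Popa in the
factor itself, with no trace.
No coarse-bimodule estimate, almost periodic approximation or continuous core
is needed.
\end{abstract}

\section{Introduction}

To a number $-1<q<1$ and a strongly continuous orthogonal representation
$(H_\R,U_t)$ of $\R$, Hiai \cite{Hi03} attached a von Neumann algebra
$\Gamma_q(H_\R,U_t)''$. This family contains both the free Araki--Woods factors
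\cite{Sh96} and the $q$-Gaussian algebras \cite{BKS96}.

We are concerned with normalizers in these algebras. For an inclusion
$A\subset M$, put
\[
s\mathcal N_M(A):=\{x\in M\mid xAx^*\subset A,\ x^*Ax\subset A\}.
\]
Following \cite{BHV15}, $M$ is called \emph{stably strongly solid} if this set
generates an amenable algebra whenever $A$ is diffuse, amenable and
\emph{with expectation}, that is, the range of a faithful normal conditional
expectation. This strengthens the strong solidity of Ozawa and Popa \cite{OP07}.
Strong solidity was obtained for $q=0$ in \cite{BHV15}, for trivial $U$ in
\cite{Av11,DP23}, and for almost periodic $U$ in \cite{DT25}.
Isono \cite{Is26} recently settled the general case, in the stable form, by means
of a variant of Ozawa's property (AO) \cite{Oz03}. The aim of this paper is to
give simpler proofs of the following two theorems of his.

Let $A_q\subset\Gamma_q(H_\R,U_t)''$ be the $C^*$-algebra of the field operators
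on the $q$-Fock space $\F_q(H)$. Suppose that a second countable locally compact
group $G$ has a strongly continuous orthogonal representation $\pi$ on $H_\R$
that commutes with $U$. Write $A_q(G)$ for the reduced crossed product of $A_q$
by the Bogoliubov action, $J_G$ for the modular conjugation of the von Neumann
crossed product on $\F_q(H)\otimes L^2(G)$, and $\Kl(G)$ for the hereditary
$C^*$-algebra generated by the length projections on that space.

\begin{thmA}[{\cite[Theorem A]{Is26}}]\label{thmA}
If $G$ is amenable, then $a\otimes b\mapsto ab+\Kl(G)$ defines a $*$-homomorphism
\[
\nu\colon A_q(G)\otm J_GA_q(G)J_G\longrightarrow\mathcal M(\Kl(G))/\Kl(G).
\]
\end{thmA}

\begin{thmA}[{\cite[Theorem C]{Is26}}]\label{thmB}
For all $-1<q<1$ and all $(H_\R,U_t)$, every nonzero corner of
$\Gamma_q(H_\R,U_t)''$ is stably strongly solid.
\end{thmA}

In \cite{Is26}, the first theorem is derived from coarse-bimodule estimates for
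finite-dimensional subrepresentations, followed by an approximation of $U$ by
almost periodic representations. For the second, one characterizes uniform
convergence of the malleable deformation, proves solidity, moves to finite
corners of the continuous core, and applies there the weak compactness theorem
of \cite{BHV15} together with exactness and local reflexivity.
We replace all of this by three independent statements, none of which involves
the spectral type of $U$.

\subsubsection*{Ingredient 1: Nuclearity of the creation algebra}

The left creation operators generate a nuclear $C^*$-algebra $\T$
(Theorem~\ref{thm-nuclear}). Theorem~\ref{thmA} then follows by an argument of
Shlyakhtenko \cite[Theorem~4.2]{Sh04}. Ding and Yang \cite[Section~3]{DY26}
pointed out, for $q$-Gaussian algebras, that this argument applies to the length
projections once nuclearity is granted.
For finite-dimensional $H$, Dykema and Nica \cite{DN93} identify $\T$ with the
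Cuntz--Toeplitz algebra when $|q|<0.44$. The same identification for all $q$ is
the main theorem of Kuzmin \cite{Ku22}, whose argument goes through approximately
inner flips and classification theory. We use neither identification.
Instead we cut a word in two and average over the position of the cut, as one
does for free groups. That letters at depth $k$ are only felt with weight $q^k$
was already exploited in \cite{KN10,Ku22}. Our main observation is a recursion
showing that the cutting maps are \emph{uniformly} invertible
(Lemma~\ref{lem-concatenation}).

\subsubsection*{Ingredient 2: Invariant states and length projections}

A state on $\B(\F_q(H))$ vanishes on the length projections if it is normal on
the factor and invariant under a unitary of the factor whose powers tend weakly
to zero (Proposition~\ref{prop-state}). The proof is a variation on the angle
argument of \cite[Lemma~8.5]{DP23} and \cite[Section~4.2]{Is26}, and it borrows
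the elements $a-E_M(\alpha_\theta(a))$ from \cite[Section~5.1]{Is26}.
Our cut-offs act only on the Fock space, so they need not respect the real
structure, and a single cut-off controls both the letters and the length.

\subsubsection*{Ingredient 3: Weak compactness without a trace}

The weak compactness argument of \cite[Theorem~3.5]{OP07}, developed further in
\cite{Oz10,PV12,BHV15}, takes square roots of the functionals
$x\otimes y^{\mathrm{op}}\mapsto\tau(\varphi_i(x)y)$, where the $\varphi_i$ are
finite-rank approximations of the identity. We omit the trace $\tau$, keep the
resulting operator-valued maps, and take square roots for all normal functionals
at once (Proposition~\ref{prop-wc}). The construction is then canonical, so a
stable normalizer acts on it with no Radon--Nikodym derivative to correct.
This is what removes the core and the preliminary proof of solidity.

\medskip

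The results we quote are stated in Section~\ref{sec-prelim}. The deepest one
specific to these algebras is the complete metric approximation property, which
is also an input of \cite{Is26}. We also use Raynaud's general theorem on
ultrapowers of standard forms. No result of \cite{Is26} is used, and its remaining
theorems (on uniform convergence, non-isomorphism and direct sums) are not
reproved here.

\section{Preliminaries}\label{sec-prelim}

The parameter $q\in(-1,1)$ is fixed. Hilbert spaces may be nonseparable, and
inner products are linear on the right.

\subsection{$q$-Fock spaces}

See \cite{BKS96} for the following facts. For a complex Hilbert space $H$, let
$H_q^{\otimes n}$ be $H^{\otimes n}$ with the inner product
\[
\langle\xi_1\otimes\cdots\otimes\xi_n,\eta_1\otimes\cdots\otimes\eta_n\rangle
=\sum_{\sigma\in S_n}q^{\operatorname{inv}(\sigma)}
\prod_{i}\langle\xi_i,\eta_{\sigma(i)}\rangle,
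\]
and put $\F=\F_q(H)=\bigoplus_{n\ge0}H_q^{\otimes n}$, where
$H_q^{\otimes0}=\C\Omega$. The projection onto $H_q^{\otimes n}$ is $P_n$, and
$P_{\le n}$, $P_{<n}$, $P_{\ge n}$ are the evident sums.
Reversing the order of the letters is a unitary on $\F$.
The bounded operators $\ell(\xi)\eta=\xi\otimes\eta$ and
$r(\xi)\eta=\eta\otimes\xi$, for $\xi\in H$, are the left and right creation
operators. We put $\ell(\xi_1\otimes\cdots\otimes\xi_k)=\ell(\xi_1)\cdots\ell(\xi_k)$
and $\ell(\Omega)=1$, extend this linearly, and define
\[
\T:=C^*(1,\ell(\xi)\mid\xi\in H).
\]
For an algebraic tensor $\zeta$ of length $k$ and $\xi,\xi'\in H$, one has
\begin{gather}
\ell(\xi)^*\ell(\zeta)=\ell\bigl(\ell(\xi)^*\zeta\bigr)+q^k\ell(\zeta)\ell(\xi)^*,
\label{eq-leibniz}\\
[\ell(\xi),r(\xi')]=0,\qquad
[\ell(\xi)^*,r(\xi')]=\langle\xi,\xi'\rangle\sum_{n\ge0}q^nP_n.
\label{eq-commutator}
\end{gather}

A contraction $X$ on $H$ induces $\F_q(X)=\bigoplus_nX^{\otimes n}$, whose $n$-th
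summand has norm at most $\|X\|^n$. The map $X\mapsto\F_q(X)$ respects products,
adjoints and strong limits. If $X=X^*$ and $X\xi=\xi$, then $\F_q(X)$ commutes
with $\ell(\xi)$, $r(\xi)$ and their adjoints.

We need one classical estimate \cite[Lemma~4.1]{DN93}: there is $C=C(q)\ge1$ such
that, if $H$ is finite-dimensional with orthonormal basis $(e_i)_i$, then
\begin{equation}\label{eq-DN}
C^{-2}P_{\ge1}\le\sum_i\ell(e_i)\ell(e_i)^*\le C^2P_{\ge1}.
\end{equation}

\subsection{$q$-Araki--Woods factors}

Let $H$ be the complexification of $H_\R$, with conjugation $I$. Write
$U_t=\mathbf A^{it}$ and $j=(2/(1+\mathbf A^{-1}))^{1/2}$, and define
\[
A_q:=C^*(1,\ell(j\xi)+\ell(j\xi)^*\mid\xi\in H_\R)\subset\T,
\qquad M:=\Gamma_q(H_\R,U_t)''=A_q''.
\]
By \cite{Hi03}, $\Omega$ is cyclic and separating for $M$, so $L^2(M)=\F$, and the
modular conjugation satisfies $J\ell(\xi)J=r(I\xi)$. The \emph{Wick words}, that
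is, the $x\in M$ for which $x\Omega$ is an elementary tensor with letters in $jH$,
span a dense $*$-subalgebra of $A_q$.

If $\dim H_\R\le1$, then $M$ is abelian. Otherwise it is a diffuse factor
\cite{KSW23}. By \cite{ABW17}, $M$ has the \emph{complete metric approximation
property} (CMAP): there is a net of normal finite-rank complete contractions
$\varphi_i\colon M\to M$ with $\varphi_i(x)\to x$ $\sigma$-weakly for all $x\in M$.
(These facts pass from separable to arbitrary $H_\R$, because the
vacuum-preserving expectations attached to the separable invariant subspaces
converge pointwise to the identity.)

\medskip\noindent\textbf{The rotation deformation.}
Let $\widetilde M$ be the algebra associated with $U\oplus U$. It acts on
$\widetilde\F=\F_q(H\oplus H)$, and its modular conjugation $\widetilde J$
extends $J$. The first summand gives an inclusion $M\subset\widetilde M$ with
expectation $E_M$ and Jones projection $e_H=\F_q(1\oplus0)$.
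Let $R_\theta\in\mathbb M_2(\R)$ be the rotation by $\theta$, acting on $H\oplus H$,
and put $V_\theta=\F_q(R_\theta)$. Then $\alpha_\theta=\Ad(V_\theta)$ is an
automorphism of $\widetilde M$, and
\begin{equation}\label{eq-cos}
e_HV_\theta|_\F=\sum_{n\ge0}(\cos\theta)^nP_n.
\end{equation}
In particular, $E_M\circ\alpha_\theta$ multiplies each Wick word by a scalar, and
so maps $A_q$ into itself.

\medskip\noindent\textbf{Crossed products and length-compact operators.}
For $(G,\pi)$ as in the introduction, put $U_g^\pi=\F_q(\pi_g)$. Then
$\sigma_g=\Ad(U_g^\pi)$ sends $\ell(\xi)$ to $\ell(\pi_g\xi)$, so it is a
point-norm continuous action on both $\T$ and $A_q$. On $\F\otimes L^2(G)$, let
$(\pi_\sigma(x)\zeta)(s)=\sigma_{s^{-1}}(x)\zeta(s)$, and let $\lambda,\rho$ be
the regular representations of $G$. The reduced crossed product $\T(G)$ is the
closed span of the operators $\pi_\sigma(x)(1\otimes\lambda(f))$ with $x\in\T$
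and $f\in C_c(G)$. Taking only $x\in A_q$ gives $A_q(G)\subset\T(G)$.
By \cite[Chapter~X]{Ta03},
\begin{equation}\label{eq-JG}
J_G\pi_\sigma(a)J_G=JaJ\otimes1\quad(a\in M),\qquad
J_G(1\otimes\lambda_g)J_G=U_g^\pi\otimes\rho_g\quad(g\in G).
\end{equation}

The algebra $\Kl(G)$ is the norm closure of
$\bigcup_N(P_{\le N}\otimes1)\B(\F\otimes L^2(G))(P_{\le N}\otimes1)$, and
$\mathcal M(\Kl(G))$ is its idealizer in $\B(\F\otimes L^2(G))$.
The latter contains every operator that changes length by a bounded amount.
For trivial $G$ we write $\Kl$. Thus $\T$ and $J\T J$ lie in $\mathcal M(\Kl)$,
and by \eqref{eq-commutator} they commute modulo $\Kl$.

\subsection{General facts on operator algebras}

\noindent\textbf{Amenability.}
Amenable means injective. If $B\subset\B(\mathcal H)$ is an amenable von Neumann
algebra, then multiplication $B'\ota B\to\B(\mathcal H)$ is min-continuous; and
the bidual of a nuclear $C^*$-algebra is amenable. See
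\cite[Sections~3.8 and~9.3]{BO08}. The crossed product of a nuclear $C^*$-algebra
by an amenable locally compact group is nuclear \cite[Proposition~14]{Gr78}.

\medskip\noindent\textbf{Centralizers and stable normalizers.}
A diffuse $\sigma$-finite von Neumann algebra has a faithful normal state with
diffuse centralizer \cite[Lemma~2.1]{HU15}.
By polar decomposition, $s\mathcal N_M(A)''$ is generated by the partial
isometries $v\in M$ with $v^*v,vv^*\in A$ and $vAv^*=vv^*Avv^*$.
If $A$ is with expectation, then so is $s\mathcal N_M(A)''$, by Takesaki's
theorem, since a modular group preserving $A$ preserves $s\mathcal N_M(A)$.

\medskip\noindent\textbf{Standard forms.}
Let $(L^2(N),J_N,L^2(N)_+)$ be the standard form of an arbitrary von Neumann
algebra $N$. Each $\mu\in N_*^+$ is implemented by a unique vector
$\mu^{1/2}\in L^2(N)_+$. For (S1)--(S3) below, see \cite{Ha75} and
\cite[Chapter~IX]{Ta03}. Statement (S4) is Raynaud's theorem \cite{Ra02}; see
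also \cite[Section~3]{AH12}.
\begin{itemize}
\item[(S1)] For a projection $s\in N$, the space $sJ_NsJ_NL^2(N)$, with the cone
$sJ_NsJ_NL^2(N)_+\subset L^2(N)_+$, is a standard form of $sNs$.
\item[(S2)] Every isomorphism has a unique cone-preserving unitary
implementation. These implementations are compatible with tensor products.
\item[(S3)] A faithful normal conditional expectation $E\colon N\to D$ gives a
left $D$-modular isometry $V\colon L^2(D)\to L^2(N)$ with $VJ_D=J_NV$ and
$V\mu^{1/2}=(\mu\circ E)^{1/2}$ for $\mu\in D_*^+$.
\item[(S4)] Let $\U$ be an ultrafilter on a set. Let $N_\U$ be the von Neumann
algebra on the Hilbert space ultrapower $L^2(N)_\U$ generated by the operators
$(x_i)_\U$, for bounded families $(x_i)_i$ in $N$. Its predual is the Banach space
ultrapower $(N_*)_\U$. It is in standard form, with the ultrapowers of $J_N$ and
$L^2(N)_+$ as conjugation and cone.
\end{itemize}

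\section{Nuclearity and the AO-type property}

\subsection{A uniform estimate for concatenation}

In this subsection $H$ is finite-dimensional. For $k\ge0$, define
\[
L_k\colon H_q^{\otimes k}\otimes\F\longrightarrow\F,\qquad
L_k(\zeta\otimes\eta)=\ell(\zeta)\eta,
\]
where the domain is the ordinary Hilbert space tensor product.

\begin{lem}\label{lem-concatenation}
There is $c\ge1$ such that $c^{-1}\le L_k^*L_k\le c$ for all $k\ge0$.
\end{lem}

\begin{proof}
Put $T_k=L_k^*L_k$ and $L=L_1$, so that $T_0=1$ and
$L^*\eta=\sum_ie_i\otimes\ell(e_i)^*\eta$. For $k\ge1$, let
\[
s_k\colon H\otimes H_q^{\otimes(k-1)}\to H_q^{\otimes k},\qquad
t_k\colon H_q^{\otimes(k-1)}\otimes H\to H_q^{\otimes k}
\]
be the identity maps on tensors. Then $L=\bigoplus_ks_k$, and \eqref{eq-DN} says
that $\|s_k^{\pm1}\|\le C$. Reversing the letters gives $\|t_k^{\pm1}\|\le C$.
Since concatenation is associative,
\begin{equation}\label{eq-assoc}
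L_k(s_k\otimes1)=L(1\otimes L_{k-1}),\qquad
L_k=L_{k-1}Y_k,\quad\text{where }Y_k:=(1\otimes L)(t_k^{-1}\otimes1).
\end{equation}
The operator $Y_k$ is bounded below and $\|Y_k\|\le C^2$. By induction, every
$T_k$ is invertible.

Let $\Sigma\colon H_q^{\otimes k}\otimes H\otimes\F\to
H\otimes H_q^{\otimes k}\otimes\F$ be the unitary flip. Applying
\eqref{eq-leibniz} with $\xi=e_i$ for each $i$, we get
\begin{align*}
L^*L_k&=(1\otimes L_{k-1})(s_k^*\otimes1)+q^k(1\otimes L_k)\Sigma(1\otimes L^*)\\
&=(1\otimes L_{k-1})(1+Z_k)(s_k^*\otimes1),
\end{align*}
where $Z_k:=q^k(1\otimes Y_k)\Sigma(1\otimes L^*)(s_k^*\otimes1)^{-1}$ has norm at
most $C^4|q|^k$. Multiply on the left by $1\otimes L_{k-1}^*$ and use the adjoint
of the first identity in \eqref{eq-assoc}. The result is
\[
(s_k^*\otimes1)\,T_k\,(s_k^*\otimes1)^{-1}=(1\otimes T_{k-1})(1+Z_k).
\]
As $T_k$ is positive, $\|T_k\|$ and $\|T_k^{-1}\|$ are spectral radii, which a
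similarity does not change. Hence, as soon as $C^4|q|^k<1$,
\[
\|T_k\|\le(1+C^4|q|^k)\|T_{k-1}\|,\qquad
\|T_k^{-1}\|\le(1-C^4|q|^k)^{-1}\|T_{k-1}^{-1}\|.
\]
Since $\sum_k|q|^k<\infty$, both sequences are bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

\begin{thm}\label{thm-nuclear}
The $C^*$-algebra $\T$ is nuclear for every Hilbert space $H$.
\end{thm}

\begin{proof}
Assume first that $\dim H<\infty$. Extend each $L_k$ by zero to $\F\otimes\F$,
and put
\[
X_n:=\frac1{\sqrt n}\sum_{k=0}^{n-1}L_k,\qquad
d_n:=\Bigl(\frac1n\sum_{k=0}^{n-1}P_{<k}\Bigr)^{1/2},\qquad
\phi_n(x):=X_n(x\otimes1)X_n^*+d_nxd_n
\]
for $x\in\B(\F)$. The completely positive map $\phi_n$ factors through the
compression onto the matrix algebra $\B(P_{<n}\F)$. It takes values in $\T$.
Indeed, $P_0\in\T$ by \eqref{eq-DN}, so $\T$ contains the rank-one operators
$\ell(\zeta)P_0\ell(\zeta')^*$ for $\zeta,\zeta'\in P_{<n}\F$. These span
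$\B(P_{<n}\F)$, and $X_n(\,\cdot\,\otimes1)X_n^*$ sends them to
$\frac1n\ell(\zeta)\ell(\zeta')^*$.

The $L_k$ have mutually orthogonal initial spaces, and $L_k$ has range
$P_{\ge k}\F$. Lemma~\ref{lem-concatenation} therefore gives
\[
h_n:=\phi_n(1)=\frac1n\sum_{k=0}^{n-1}(L_kL_k^*+P_{<k}),\qquad c^{-1}\le h_n\le c.
\]

Let $\ell=\ell(\xi)$ with $\xi\in H$. We have $\ell L_k=L_{k+1}(\ell\otimes1)$,
and \eqref{eq-leibniz} gives
$\ell^*L_k=L_{k-1}(\ell^*\otimes1)+q^kL_k(1\otimes\ell^*)$, where $L_{-1}=0$.
Summing over $k$,
\begin{align*}
\sqrt n\,\bigl(\ell X_n-X_n(\ell\otimes1)\bigr)&=L_n(\ell\otimes1),\\
\sqrt n\,\bigl(\ell^*X_n-X_n(\ell^*\otimes1)\bigr)
&=-L_{n-1}(\ell^*\otimes1)+\sum_{k=0}^{n-1}q^kL_k(1\otimes\ell^*).
\end{align*}
The right-hand sides are bounded uniformly in $n$. Also
$\|[d_n,\ell]\|\le n^{-1/2}\|\ell\|$, because the values of $d_n^2$ on consecutive
lengths differ by at most $1/n$. Since $(X_n)_n$ and $(d_n)_n$ are bounded, it
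follows that $\|xX_n-X_n(x\otimes1)\|\to0$ and $\|[d_n,x]\|\to0$ for every
$x\in\T$. Thus
\[
\|\phi_n(x)-xh_n\|\longrightarrow0\qquad(x\in\T).
\]
Applying this to $x^*$ as well, we find $\|[h_n,x]\|\to0$, and hence
$\|[h_n^{-1/2},x]\|\to0$ by polynomial approximation on $[c^{-1},c]$.
So the u.c.p.\ maps $h_n^{-1/2}\phi_n(\,\cdot\,)h_n^{-1/2}$, which factor through
matrix algebras, converge to $\id_\T$ in the point-norm topology. Hence $\T$ is
nuclear.

Now let $H$ be arbitrary. Take a finite-dimensional subspace $K\subset H$ and put
$\mathcal V=\bigcap_{\xi\in K}\ker\ell(\xi)^*$. By \eqref{eq-leibniz},
$\ell(\xi)^*\ell(\zeta)v=\ell(\ell(\xi)^*\zeta)v$ for $\xi\in K$,
$v\in\mathcal V$ and tensors $\zeta$ over $K$. Iterating, and using
$\mathcal V\perp\ell(K)\F$, we get
$\langle\ell(\zeta')v',\ell(\zeta)v\rangle
=\langle\zeta',\zeta\rangle\langle v',v\rangle$.
Thus $\zeta\otimes v\mapsto\ell(\zeta)v$ is an isometry
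$\F_q(K)\otimes\mathcal V\to\F$. Its range contains each $H_q^{\otimes n}$, by
induction, since a vector of length $n$ orthogonal to
$\ell(K)H_q^{\otimes(n-1)}$ lies in $\mathcal V$.
This unitary carries $\ell(\xi)\otimes1$ to $\ell(\xi)$ for $\xi\in K$, so
$C^*(1,\ell(K))\subset\T$ is nuclear by the first part. These subalgebras form a
directed family with dense union, and therefore $\T$ is nuclear.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmA}]
For $f\in C_c(G)$, put $\rho^\pi(f)=\int_Gf(g)\,U_g^\pi\otimes\rho_g\,dg$.
Letting $\xi,\xi'$ range over $H$ and $f$ over $C_c(G)$, we have, by \eqref{eq-JG},
\[
\T(G)\subset C^*\bigl(\pi_\sigma(\ell(\xi)),\,1\otimes\lambda(f)\bigr),\qquad
J_GA_q(G)J_G\subset C^*\bigl(r(\xi')\otimes1,\,\rho^\pi(f)\bigr).
\]
All these generators change length by at most one, so they lie in
$\mathcal M(\Kl(G))$. The operators $1\otimes\lambda(f)$ commute with the second
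algebra, and the operators $\rho^\pi(f)$ commute with the first.
By \eqref{eq-commutator}, $\pi_\sigma(\ell(\xi))$ commutes with
$r(\xi')\otimes1$, and
\[
[\pi_\sigma(\ell(\xi))^*,r(\xi')\otimes1]
=\sum_{n\ge0}q^nP_n\otimes m_{\xi,\xi'}\in\Kl(G),
\]
where $m_{\xi,\xi'}$ is multiplication by the bounded function
$s\mapsto\langle\pi_{s^{-1}}\xi,\xi'\rangle$.
Hence $\T(G)$ and $J_GA_q(G)J_G$ have commuting images in
$\mathcal M(\Kl(G))/\Kl(G)$. As $\T$ is nuclear and $G$ is amenable, $\T(G)$ is
nuclear. So the product map is a $*$-homomorphism on $\T(G)\otm J_GA_q(G)J_G$,
and $\nu$ is its restriction.
\end{proof}

\section{Invariant states and length projections}

In this section, $u\in M$ is a unitary such that $u^k\to0$ weakly as $k\to\infty$.

\begin{lem}\label{lem-angle}
For $0<\theta<\pi/2$, the unitary $w=\alpha_\theta(u)\widetilde Ju\widetilde J$
has no nonzero fixed vector in $\widetilde\F$.
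\end{lem}

\begin{proof}
Suppose that $\zeta$ is a fixed unit vector. Then
\[
\zeta_k:=\alpha_\theta(u^k)\zeta=\widetilde Ju^{-k}\widetilde J\zeta
\]
is a weakly null sequence of unit vectors. For a finite-rank projection $p$ on
$H$ and $0<t<1$, put $X=1\oplus tp$ and $X_\theta=R_\theta XR_\theta^*$.
Choose $p$ and $t$ so large that
\[
\delta:=\|\F_q(X)\zeta-\zeta\|+\|\F_q(X_\theta)\zeta-\zeta\|<1-\cos\theta.
\]
Since $X$ fixes $H\oplus0$, the operator $\F_q(X)$ commutes with $M$ and with
$\widetilde JM\widetilde J$. Hence $\F_q(X_\theta)$ commutes with
$\alpha_\theta(M)$. Using the two expressions for $\zeta_k$, we obtain, for
$Y:=X_\theta X$,
\[
\|\F_q(Y)\zeta_k-\zeta_k\|
\le\|\F_q(X)\zeta_k-\zeta_k\|+\|\F_q(X_\theta)\zeta_k-\zeta_k\|=\delta.
\]
Thus $\|\F_q(Y)\zeta_k\|\ge1-\delta>\cos\theta$ for all $k$. We get a
contradiction by showing that $\F_q(Y)$ is within $\cos\theta$ of a compact
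operator.

On $H\oplus H=\C^2\otimes H$ we have $Y=y_t\otimes p+y_0\otimes(1-p)$, where
\[
y_s=R_\theta\operatorname{diag}(1,s)R_\theta^*\operatorname{diag}(1,s).
\]
Here $\|y_0\|=\cos\theta$, and $\|y_t\|<1$ because the lines $\C\oplus0$ and
$R_\theta(\C\oplus0)$ are distinct. Put $\tilde p=1\otimes p$. Then $Y\tilde p$
has finite rank and norm less than one, so $\F_q(Y)\F_q(\tilde p)$ is compact.
Moreover, $Y=Y'Z$ with $Y'$ a contraction and $Z=\tilde p+(\cos\theta)(1-\tilde p)$.
The space $\widetilde\F$ splits orthogonally according to the number $m$ of
letters in $\ker\tilde p$, and $\F_q(Z)$ acts on the $m$-th piece as
$(\cos\theta)^m$. The piece $m=0$ is the range of $\F_q(\tilde p)$. Therefore
$\|\F_q(Y)(1-\F_q(\tilde p))\|\le\cos\theta$, as required.
\end{proof}

\begin{prop}\label{prop-state}
Let $\omega$ be an $\Ad(u)$-invariant state on $\B(\F)$ whose restriction to $M$
is normal. Then $\omega$ vanishes on $\Kl$.
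\end{prop}

\begin{proof}
Let $\xi=(\omega|_M)^{1/2}\in\F$, so that $uJuJ\xi=\xi$. For $\theta$ and $w$ as
in Lemma~\ref{lem-angle}, formula \eqref{eq-cos} gives
\[
\|e_HV_\theta u^k\xi\|^2\le\langle u^k\xi,V_\theta u^k\xi\rangle
=\langle\xi,w^kV_\theta\xi\rangle.
\]
By that lemma and the mean ergodic theorem, the Ces\`aro means of the right-hand
side tend to zero. Hence
\begin{equation}\label{eq-escape}
\inf_{k\ge1}\|e_HV_\theta u^k\xi\|=0\qquad(0<\theta<\pi/2).
\end{equation}

Let $(\pi_\omega,\eta)$ be the GNS representation of $\omega$, and put
$e=\sup_N\pi_\omega(P_{\le N})$. This is the projection onto the essential
subspace of $\pi_\omega(\Kl)$, so it commutes with $\pi_\omega(A_q)$. We have to
show that $e\eta=0$. Given $\varepsilon>0$, choose successively
\begin{itemize}
\item $P=P_{\le N}$ with $\|e\eta-\pi_\omega(P)\eta\|<\varepsilon$;
\item $\theta\in(0,\pi/2)$ with $\|V_\theta\xi-\xi\|<\varepsilon$ and
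$\|(V_\theta^*-1)|_{P\F}\|<\varepsilon$, by \eqref{eq-cos};
\item $k$ with $\|e_HV_\theta u^k\xi\|<\varepsilon$, by \eqref{eq-escape};
\item a contraction $a\in A_q$ with $\|(a-u^k)\xi\|<\varepsilon$, by Kaplansky's
theorem.
\end{itemize}
Put $a_\theta=E_M(\alpha_\theta(a))=e_HV_\theta aV_\theta^*|_\F$ and
$b=a-a_\theta\in A_q$. Then $\|b\|\le2$ and $\|PbP\|\le2\varepsilon$. Also
$\|a_\theta\xi\|\le\|e_HV_\theta a\xi\|+\varepsilon\le3\varepsilon$, so that
$\|\pi_\omega(u^k-b)\eta\|=\|(u^k-b)\xi\|\le4\varepsilon$.
By the invariance of $\omega$, and since $\pi_\omega(Pb)=\pi_\omega(Pb)e$,
\[
\|\pi_\omega(P)\eta\|=\|\pi_\omega(Pu^k)\eta\|
\le\|\pi_\omega(Pb)e\eta\|+4\varepsilon
\le\|PbP\|+6\varepsilon\le8\varepsilon.
\]
Thus $\|e\eta\|\le9\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\section{Weak compactness for stable normalizers}

The next proposition holds for any von Neumann algebra $M$ with the CMAP, acting
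on $L^2(M)$ with conjugation $J$. Let $A\subset M$ be a unital amenable von
Neumann subalgebra, and put
\[
Q:=s\mathcal N_M(A)'',\qquad B:=JAJ,\qquad D:=M\vee B\subset\B(L^2(M)).
\]
For $d\in D$, we write $\hat d$ for the operator by which $d$ acts on $L^2(D)$.

\begin{prop}\label{prop-wc}
There is a u.c.p.\ map $\Phi\colon\B(L^2(M))\to\B(L^2(D))$ such that
\begin{itemize}
\item[\rm(i)] $\Phi(x)=\hat x$ and $\Phi(JxJ)=J_D\hat xJ_D$ for all $x\in M$;
\item[\rm(ii)] the range of $\Phi$ commutes with $\hat b$ and $J_D\hat bJ_D$ for
all $b\in B$;
\item[\rm(iii)] if $\Phi(T)=\hat d$ for some $T\in\B(L^2(M))$ and $d\in D$, then
$d$ commutes with $JQJ$.
\end{itemize}
\end{prop}

\begin{proof}
Let $N=M\ovt B$, in standard form on $L^2(M)\otimes L^2(B)$, and let
$\mathcal C=M\otm B\subset N$. Since $B$ is amenable, multiplication defines a
$*$-homomorphism $m\colon\mathcal C\to D$. Take $(\varphi_i)_i$ as in the
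definition of the CMAP. As $\varphi_i$ is normal and has finite rank,
$\varphi_i\otimes\id$ maps $N$ into $M\ota B$, and
\[
\Theta_i:=m\circ(\varphi_i\otimes\id)\colon N\longrightarrow D
\]
is a normal complete contraction. Fix a cofinal ultrafilter $\U$ on the index set.
By (S4), the adjoint of $D_*\ni\mu\mapsto(\mu\circ\Theta_i)_\U$ is a normal map
\[
\Theta\colon N_\U\longrightarrow D,\qquad
\Theta((X_i)_\U)=\lim_{i\to\U}\Theta_i(X_i)\quad\text{($\sigma$-weakly)}.
\]
It is completely contractive, by Kaplansky's theorem, and it agrees with $m$ on
the constant copy of $\mathcal C$. So $\Theta$ is u.c.p.\ and has $\mathcal C$ in
its multiplicative domain.

Let $s\in N_\U$ be the support of $\Theta$, that is, the smallest projection with
$\Theta(s)=1$. For every unitary $y\in\mathcal C$ we have $\Theta(ysy^*)=1$, so
$s$ commutes with $\mathcal C$. Since $\Theta$ is faithful on $sN_\U s$, it
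restricts to an isomorphism from the weak closure of $\mathcal Cs$ onto $D$.
Under this identification, $\Theta$ is a faithful normal conditional expectation
of $sN_\U s$ onto $D$. By (S1), (S3) and (S4), there is an isometry
$V\colon L^2(D)\to(L^2(M)\otimes L^2(B))_\U$ with
\[
yV=V\widehat{m(y)}\quad(y\in\mathcal C),\qquad
(J\otimes J_B)V=VJ_D,\qquad
V\mu^{1/2}=(\mu\circ\Theta)^{1/2}\quad(\mu\in D_*^+).
\]
Here operators on $L^2(M)\otimes L^2(B)$ act on the ultrapower as constant
families. Define
\[
\Phi(T):=V^*(T\otimes1)V.
\]
The first two relations give (i). They also give (ii), because $T\otimes1$
commutes with $1\otimes b$ and $1\otimes J_BbJ_B$.

For (iii), assume that $\Phi(T)=\hat d$. It suffices to show that $d$ commutes
with each partial isometry $v\in M'$ such that $e=v^*v$ and $f=vv^*$ lie in $B$
and $vBv^*=fBf$. Put $\beta=\id\otimes\Ad(v^*)\colon N\to N$. Since $v$ commutes
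with the range of $\varphi_i$, we have the exact identity
\begin{equation}\label{eq-equivariance}
\Theta_i(\beta(X))=v^*\Theta_i(X)v\qquad(X\in N).
\end{equation}
Let $S$ be the canonical implementation of $\Ad(v)\colon eBe\to fBf$, viewed by
(S1) as a partial isometry on $L^2(B)$ with $S^*S=eJ_BeJ_B$. By (S1) and (S2),
$1\otimes S$ maps $L^2(N)_+$ into itself, and
$(1\otimes S)^*X(1\otimes S)=\beta(X)(1\otimes S^*S)$ for $X\in N$.

Take $\xi\in eL^2(M)$, and let $\mu,\mu'\in D_*^+$ be the vector functionals of
$\xi$ and $v\xi$. Put $\zeta=V\mu^{1/2}$ and $\zeta'=V\mu'^{\,1/2}$.
As $\mu(1-e)=0$, we have $(1\otimes S^*S)\zeta=\zeta$. The vector
$(1\otimes S)\zeta$ lies in the positive cone of $N_\U$, and by
\eqref{eq-equivariance} it implements the functional
\[
(X_i)_\U\longmapsto\lim_{i\to\U}\mu\bigl(\Theta_i(\beta(X_i))\bigr)
=\lim_{i\to\U}\mu'(\Theta_i(X_i)),
\]
which is $\mu'\circ\Theta$. By uniqueness, $(1\otimes S)\zeta=\zeta'$. Therefore
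\[
\langle v\xi,dv\xi\rangle=\langle\zeta',(T\otimes1)\zeta'\rangle
=\langle\zeta,(T\otimes1)\zeta\rangle=\langle\xi,d\xi\rangle.
\]
This means that $v^*dv=ede$. By (ii), $d$ commutes with $e$ and $f$, and so
$dv=fdv=v(ede)=vd$.
\end{proof}

\section{Strong solidity}

\begin{proof}[\bf Proof of Theorem~\ref{thmB}]
We may assume that $\dim H_\R\ge2$. First let $A\subset M$ be a unital diffuse
amenable subalgebra with expectation $E_A$, and take $Q,B,D,\Phi$ as in
Proposition~\ref{prop-wc}. By (i), both $M$ and $JMJ$ lie in the multiplicative
domain of $\Phi$.

\medskip\noindent\textbf{Step 1: $\Phi$ vanishes on $\Kl$.}
Choose a faithful normal state $\psi$ on $A$ with diffuse centralizer, and a Haar
unitary $u$ in that centralizer. Put $\xi=(\psi\circ E_A)^{1/2}\in\F$. This vector
is cyclic and separating for $M$, and $uJuJ\xi=\xi$. The vectors $u^k\xi$ are
orthonormal, so $u^k\to0$ weakly.

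Let $\mu$ be the vector state of $\xi$ on $D$, and put $\eta=\mu^{1/2}\in L^2(D)$
and $b=JuJ\in B$. Since $ub$ is a unitary with $\mu(ub)=1$, we have
$\hat u\eta=\hat b^*\eta$. By (i) and (ii), the state
$\omega=\langle\eta,\Phi(\,\cdot\,)\eta\rangle$ is normal on $M$ and satisfies
\[
\omega(u^*Tu)=\langle\hat u\eta,\Phi(T)\hat u\eta\rangle
=\langle\hat b^*\eta,\Phi(T)\hat b^*\eta\rangle=\omega(T)\qquad(T\in\B(\F)).
\]
Proposition~\ref{prop-state} gives $\omega(\Kl)=0$, and then $\Phi(\Kl)\eta=0$ by
the Schwarz inequality.

The common kernel of $\Phi(\Kl)$ is invariant under $\hat x$ and $J_D\hat xJ_D$
for every $x\in A_q\cup B$. For $x\in B$ this follows from (ii), and for
$x\in A_q$ it follows from (i), because $x$ and $JxJ$ multiply $\Kl$. As
$A_q\cup B$ generates $D$, the projection onto this kernel is $\hat z$ for a
central projection $z\in D$. From $\hat z\eta=\eta$ we get $z\xi=\xi$. Since
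$z\in M'$ and $\xi$ is cyclic for $M$, it follows that $z=1$.

\medskip\noindent\textbf{Step 2: $Q$ is amenable.}
For $T\in\T$ and $a\in A_q$, we have $[T,JaJ]\in\Kl$, and hence
\[
[\Phi(T),J_D\hat aJ_D]=\Phi([T,JaJ])=0.
\]
Together with (ii), this shows that $\Phi(T)$ commutes with $J_D\hat DJ_D=\hat D'$.
So $\Phi(T)=\widehat{\Psi(T)}$ for a u.c.p.\ map $\Psi\colon\T\to D$. By (i),
$\Psi$ is the identity on $A_q$, and by (iii) it takes values in $(JQJ)'$.

Let $\overline\Psi\colon\T^{**}\to(JQJ)'$ be the normal extension of $\Psi$. Its
restriction to $A_q^{**}$ is the canonical normal $*$-homomorphism onto $M$, which
has a $*$-homomorphic right inverse $\gamma\colon M\to A_q^{**}\subset\T^{**}$.
By Theorem~\ref{thm-nuclear}, $\T^{**}$ is injective, so $\gamma$ extends to a
completely positive contraction $\tilde\gamma\colon\B(\F)\to\T^{**}$. Then
\[
\overline\Psi\circ\tilde\gamma\colon\B(\F)\longrightarrow(JQJ)'
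\]
is the identity on $M$. Finally, $Q$ is with expectation in $M$, and its Jones
projection satisfies $e_Q(JQJ)'e_Q=Qe_Q\cong Q$. Compressing by $e_Q$ yields a
norm one projection from $\B(\F)$ onto $Q$. Thus $Q$ is amenable.

\medskip\noindent\textbf{Step 3: corners.}
Let $p\ne0,1$ be a projection in $M$, and let $A\subset pMp$ be diffuse, amenable
and with expectation. Choose a faithful normal state on $(1-p)M(1-p)$ with diffuse
centralizer, and a diffuse abelian subalgebra $A_0$ of that centralizer.
Then $A\oplus A_0\subset M$ is unital, diffuse, amenable and with expectation, so
$Q=s\mathcal N_M(A\oplus A_0)''$ is amenable by Step~2. The algebra
$s\mathcal N_{pMp}(A)''$ is contained in $pQp$ and is with expectation. Hence it
is amenable.
\end{proof}

\end{document}
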